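\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Polar Curves and Efficient Real Equation Solving:\\
A Short Proof for the Hypersurface Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Bank, Giusti, Heintz, Mandel and
Mbakop: a point on every connected component of a bounded smooth real
hypersurface can be computed at a cost polynomial in the length of the
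input and in the {\em real degree} of its polar varieties.

The original proof runs an elimination procedure through all the polar
varieties and removes non-real components at each stage. We replace this by
one power series expansion followed by linear algebra. The geometry needed
is Sard's, Bertini's and B\'ezout's theorems. Univariate factorization,
which the original proof assumes at each stage, is used once, and only to
give the output its exact degree.
\end{abstract}

\section{Introduction}

This note concerns the main result of Bank, Giusti, Heintz, Mandel and
Mbakop \cite[Theorem 10]{source}, which also appears in the journal version
\cite{journal}. Let $f$ be a rational polynomial of degree $d$ in $n$
variables that is a regular equation of a bounded real hypersurface. General
methods find a point on each connected component with $d^{O(n)}$ operations
(see \cite{bpr}). The theorem bounds the cost instead by a polynomial in the
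input length and the real degree $\delta^*$. This invariant counts only
those components of the polar varieties of $f$ that carry real points.

The proof in \cite{source} adapts the algorithm of \cite{ghmmp}, now called
the Kronecker solver. It treats the $n$ polar varieties one after another,
with a Noether normalization and a lifting fibre for each. At every stage it
discards the non-real components by Hilbert's irreducibility theorem and
factorization, assuming that the fibre meets every real component in a real
point. The journal version postulates a further subroutine, which locates or
detects real zeros of multivariate polynomials at polynomial cost. The solver
has since received more economical treatments \cite{gls,dl,gimenez}, and the
method has been extended to other real varieties \cite{bghm,ss}. Those works
measure the cost by complex degrees. We know of no earlier proof of the bound
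in $\delta^*$ that avoids the stagewise cleaning.

Our aim is to show that neither the passage through all polar varieties nor
the cleaning is needed. First, the Gauss map of a component of $\{f=0\}$ that
has real points is dominant. By Bertini's theorem, its generic polar curves
are therefore irreducible, and their degree is at most $\delta^*$. One such
curve joins a point of the last coordinate axis to {\em all} the critical
points that we want on this component. Second, we can expand the curves
through all these starting points at once. A count of unknowns gives a
polynomial relation of small degree that the expansions satisfy to high
order, and by B\'ezout's theorem it holds identically on each curve of degree
at most $\delta^*$. The other curves may have huge degree, but they only add
a few linear equations, and we never have to recognize them.

We work with arithmetical networks, as in \cite{source}, and prove the
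following (Theorem~\ref{main}).
{\em For all $n,d,L,\delta$ there is a network of size $(nd\delta L)^{O(1)}$
that finds a point on every connected component of every bounded smooth real
hypersurface in generic coordinates whose regular equation has degree at
most $d$, nonscalar size at most $L$ and real degree at most $\delta$.}
The network does not depend on $f$. This statement needs no external
subroutine. One univariate factorization then yields the exact output degree
asserted in \cite{source}, and Remark~\ref{factor} shows that it cannot be
dispensed with.

The individual devices have known origins. Lifting along a deformation curve
comes from \cite{ghmmp,hkpsw}. Mart\'{\i}n del Campo and Rodriguez
\cite{mr} use irreducibility to reach all critical points from one starting
point, numerically and by monodromy. Recovering an algebraic relation from
one power series root is Kaltofen's idea \cite{kaltofen}. Finding the
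relation by a dimension count and confirming it by a zero count is the
auxiliary polynomial method of Thue and Siegel; Sudan \cite{sudan} uses it,
as we do, to capture all curves of low degree among irrelevant data.
Lemma~\ref{glue} is a form of the gluing procedure of Krick and Pardo
\cite{kp}. Our contribution is to combine these devices so that only the real
degree enters. No result of the papers just named is used in the proofs.

\section{Polar Curves and Algorithms}

Throughout, $f\in\Q[X_1,\dots,X_n]$ is non-constant and square-free. We write
\[
f_i:=\frac{\partial f}{\partial X_i},\qquad df_x:=\sum_{i=1}^n f_i(x)X_i,\qquad
W:=\{x\in\C^n \mid f(x)=0\},\qquad V:=W\cap\R^n .
\]
Our {\em standing hypotheses} are that $V$ is non-empty and bounded and that
$df_x\ne0$ for all $x\in V$. The following notions are those of
\cite{source}.

\begin{definition}
For $0\le i<n$, the {\em polar variety} $W_i$ is the Zariski closure of
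\[
\{x\in W\mid f_1(x)=\dots=f_i(x)=0,\ \ f_1(x)^2+\dots+f_n(x)^2\neq0\}.
\]
A $\Q$-irreducible component of $W_i$ is {\em real} if one of its smooth
points lies in $\R^n$. The {\em real degree} $\delta_i^*$ is the sum of the
degrees of the real components, and $\delta^*:=\max_i\delta_i^*$.
\end{definition}

Unless $\Q$ is mentioned, irreducibility of varieties is meant over $\C$. The
degree of a finite set is its cardinality. The degree of a locally closed
curve is the largest cardinality of a finite hyperplane section.

We regard $f$ as a fixed function on a vector space, and the coordinate
system $X=(X_1,\dots,X_n)$ as a point of $\GL_n(\C)$. As usual, the variables
are {\em generic} if $X$ is a rational point of a suitable dense Zariski open
set, which depends on $f$. The set we need is constructed in
Proposition~\ref{geometry}.

\begin{remark}\label{critical}
{\rm The set
\[
Z:=W_{n-1}\cap\R^n=\{x\in V\mid f_1(x)=\dots=f_{n-1}(x)=0\}
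\]
consists of the critical points of $X_n$ on $V$. Every connected component of
$V$ is a compact manifold, on which $X_n$ attains a maximum. Hence every
connected component meets $Z$, and our task is to compute $Z$.}
\end{remark}

We use three classical facts. In the first two, $\gamma:C\to\PP^m$ is a
dominant morphism from a smooth irreducible complex variety of dimension
$m\ge1$.
\begin{itemize}
\item {\em Sard} \cite[III.10.7]{hartshorne}. There is a dense open set
$O\subset\PP^m$ over which $\gamma$ is \'etale, that is, has bijective
differential.
\item {\em Bertini} \cite[Theorem 3.3.1]{lazarsfeld}. For all lines $\Lambda$
in a dense open subset of the Grassmannian, $\gamma^{-1}(\Lambda)$ is an
irreducible curve.
\item {\em B\'ezout} \cite[Section 8.4]{fulton}. If a polynomial of degree at
most $e$ is not identically zero on an irreducible curve $\Gamma\subset\C^n$,
then its order of vanishing at a smooth point of $\Gamma$ is at most
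$e\deg\Gamma$.
\end{itemize}

The variety $\{x\in W\mid df_x\ne0\}$ is smooth of dimension $n-1$ and
contains $V$. Its irreducible components are therefore disjoint. For such a
component $C$, consider the {\em Gauss map}
\[
\gamma:C\longrightarrow\PP,\qquad x\longmapsto[df_x],
\]
where $\PP\cong\PP^{n-1}$ is the projective space of linear forms. This map
does not depend on the coordinates. It sends $Z\cap C$ to the point $[X_n]$.

\begin{proposition}\label{geometry}
Let $n\ge2$ and let the variables be generic. Then every component $C$ that
meets $V$ has the following properties.
\begin{itemize}
\item[(a)] At each point of $\gamma^{-1}([X_n])$, the map $\gamma$ is \'etale
and no coordinate vanishes.
\item[(b)] There is a point $\eta\in C$ on the $X_n$-axis such that
$f_n(\eta)\ne0$, $\gamma$ is \'etale at $\eta$, $\gamma(\eta)\ne[X_n]$, and
the preimage of the line joining $\gamma(\eta)$ to $[X_n]$ is an irreducible
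curve $\Gamma$ of degree at most $\delta^*_{n-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
There are finitely many components, so it suffices to treat one. The set
$M:=C\cap V$ is open and closed in $V$, hence a compact manifold of dimension
$n-1\ge1$. A real linear form $\ell\ne0$ attains its maximum on $M$, and
$\gamma$ takes the value $[\ell]$ there. Thus the image of $\gamma$ contains
all real points of $\PP$, and $\gamma$ is dominant.

Let $O$ be the open set given by Sard's theorem, and $\Omega$ the open set of
lines given by Bertini's theorem. The degree of $\gamma^{-1}(\Lambda)$ is a
bounded constructible function of $\Lambda\in\Omega$. After shrinking
$\Omega$, it has a constant value $\rho$. For generic $X$ we have
$[X_n]\in O$, and the line $\Lambda_0$ through $[X_{n-1}]$ and $[X_n]$
belongs to $\Omega$.

We claim that $\rho\le\delta^*_{n-2}$. Let $\xi$ maximize $X_n$ on $M$. As
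$\xi$ is real, $\sum f_j(\xi)^2>0$, so near $\xi$ the variety $W_{n-2}$
coincides with $\gamma^{-1}(\Lambda_0)$. This irreducible curve is smooth at
$\xi$, because $\gamma(\xi)=[X_n]\in O$. The $\Q$-irreducible component of
$W_{n-2}$ containing the curve is therefore real, which proves the claim.

Next let $C':=\{x\in C\mid df_x(x)\ne0\}$. This open set is not empty. Indeed,
at a point $x\in M$ farthest from the origin, the gradient of $f$ is a
non-zero multiple of $x\neq0$.

(a) \'Etaleness holds since $[X_n]\in O$. The pairs $(x,X)\in C\times\GL_n$
with $\gamma(x)=[X_n]$ form an open subset of a vector bundle of rank
$n^2-n+1$ over $C$, hence an irreducible variety of dimension $n^2$. The pairs
with $X_1(x)\cdots X_n(x)=0$ form a closed subset, which is proper because
$C'\neq\emptyset$. A generic $X$ lies outside the projection of this subset.

(b) In the same way,
\[
I:=\{(x,X)\in C'\times\GL_n\mid X_1(x)=\dots=X_{n-1}(x)=0\}
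\]
is open in a vector bundle of rank $n^2-n+1$ over $C'$, hence irreducible of
dimension $n^2$. On $I$ we have $X_n(x)f_n(x)=df_x(x)\ne0$. So $f_n(x)\ne0$,
and the $X_n$-axis is not contained in $W$. The projection $I\to\GL_n$ thus
has finite fibres, and is dominant. The map
\[
I\longrightarrow\PP\times\PP,\qquad (x,X)\longmapsto(\gamma(x),[X_n])
\]
is dominant too, since $\gamma$ is dominant and $X_n$ can be any form that
does not vanish at $x$. Hence, on a dense open subset of $I$, the point
$\gamma(x)$ lies in $O$, differs from $[X_n]$, and spans with $[X_n]$ a line
of $\Omega$. The projection of this subset contains a dense open subset of
$\GL_n$. This gives $\eta$, with $\deg\Gamma=\rho\le\delta^*_{n-2}$.
\end{proof}

We turn to the algorithm. The polynomial $f$ is given by a straight-line
program $\beta$ without essential divisions, of nonscalar size at most
$L\ge1$. Such a program forms $L$ successive products of two rational affine
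combinations of the variables and the earlier products. A last affine
combination gives $f$. The input consists of the $O((n+L)^2)$ coefficients of
these combinations. By the product rule, $f$ and its first and second
derivatives can be evaluated in any commutative $\Q$-algebra with
$(nL)^{O(1)}$ operations of that algebra.

An arithmetical network performs field operations, sign tests, Boolean
operations and selections, each at unit cost. Linear algebra, interpolation,
univariate gcds and Sturm's real root test are carried out by networks of
polynomial size (see \cite{bpr} for the algorithms). From now on the variables
are generic, and we fix integers $d\ge\deg f$ and $\delta\ge\delta^*$. We put
\[
D:=d^2\delta,\qquad N:=Dd\delta+1,
\]
and {\em polynomial cost} means a network of size $(nd\delta L)^{O(1)}$ that
depends only on $n,d,\delta,L$.

\begin{lemma}\label{eliminant}
Let $n\ge2$. From $\beta$ and a rational linear form $\ell$ one can compute,
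at polynomial cost, a non-zero square-free polynomial $E_\ell\in\Q[U]$ of
degree at most $D$ that vanishes on $\ell(Z)$.
\end{lemma}

\begin{proof}
{\em Expansion.} Put $y:=(0,\dots,0,T)$, and consider the system $F(t,X)=0$
formed by the $n$ polynomials
\begin{equation}\label{system}
f(X),\qquad f_n(y)f_i(X)-(1-t)f_i(y)f_n(X)\quad(1\le i<n).
\end{equation}
Let $J$ be its Jacobian matrix with respect to $X$ at $t=0$, $X=y$. The
entries of $J$ and $f(y)$ are polynomials in $T$ of degree at most $2d$, which
we obtain by interpolation. Since $V$ is bounded, $f(y)$ is not the zero
polynomial. Compute the square-free part of $f(y)$, and divide it by its gcd
with $\det J$. Call the result $g$, and let $A:=\Q[T]/(g)$.

Then $\dim_\Q A\le d$. Over $A$ we have $F(0,y)=0$, and $J$ is invertible.
So there is a unique $x(t)\in A[[t]]^n$ with $x(0)=y$ and $F(t,x(t))=0$. By
Taylor's formula, each step of the iteration
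\[
x\longleftarrow x-J^{-1}F(t,x),
\]
started at $y$, gains one order in $t$. We perform $N$ steps in $A[t]/(t^N)$
and obtain $x(t)$ modulo $t^N$.

{\em Relation.} Compute a non-zero $R\in\Q[t,U]$, of degree at most $D$ in
each variable, such that
\begin{equation}\label{relation}
R\bigl(t,\ell(x(t))\bigr)\equiv0\pmod{t^N}\qquad\mbox{in }A[[t]].
\end{equation}
Such an $R$ exists, because (\ref{relation}) is a homogeneous linear system
over $\Q$ with at most $dN=D^2+d$ equations and $(D+1)^2>D^2+d$ unknowns.
Write $R=(1-t)^kR_1$ with $R_1(1,U)\neq0$, and let $E_\ell$ be the square-free
part of $R_1(1,U)$. All of this has polynomial cost.

{\em Correctness.} Let $\xi\in Z$, let $C$ be the component through $\xi$, and
take $\eta$ and $\Gamma$ from Proposition~\ref{geometry}(b). Where $f_n\ne0$,
the Gauss map reads
\[
\gamma=(f_1/f_n,\dots,f_{n-1}/f_n)
\]
in an affine chart of $\PP$ whose origin is $[X_n]$. In this chart
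$a:=\gamma(\eta)$ is not zero, say $a_j\neq0$. The irreducible curve
$\Gamma':=\Gamma\cap\{f_n\ne0\}$ contains both $\eta$ and $\xi$. On it, the
regular function $\theta:=1-f_j/(a_jf_n)$ satisfies
\[
\gamma=(1-\theta)a,\qquad\theta(\eta)=0,\qquad\theta(\xi)=1 .
\]

For $y=\eta$ and $X$ near $\eta$, the system (\ref{system}) says that $X\in C$
and $\gamma(X)=(1-t)a$. Since $\gamma$ is \'etale at $\eta$, its Jacobian
matrix $J$ is invertible at $T=\eta_n$. Hence $\eta_n$ is a root of $g$.
Substituting $\eta_n$ for $T$ turns $x(t)$ into the expansion of $\Gamma'$ at
its smooth point $\eta$, in the local parameter $t=\theta$.

Now $f_n^D\,R(\theta,\ell)$ is a polynomial in $X$ of degree at most
$D(d-1)+D=Dd$. By (\ref{relation}), it vanishes on $\Gamma'$ at $\eta$ to order
at least $N>Dd\deg\Gamma'$. By B\'ezout's theorem it vanishes on all of
$\Gamma'$. The functions $f_n$ and $1-\theta$ are not identically zero on this
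irreducible curve, so $R_1(\theta,\ell)=0$ on $\Gamma'$. Evaluation at $\xi$
gives $R_1(1,\ell(\xi))=0$.
\end{proof}

The polynomials $E_\ell$ may have extraneous roots. These do no harm in the
next step, which assembles the coordinates.

\begin{lemma}\label{glue}
At polynomial cost one can compute a rational linear form $u\ne0$ and
polynomials $E,p_1,\dots,p_n\in\Q[U]$ of degree at most $D$, with $E\ne0$,
such that
\[
E(u(\xi))=0,\qquad \xi_i=p_i(u(\xi))\qquad\mbox{for all $\xi\in Z$ and
$1\le i\le n$.}
\]
\end{lemma}

\begin{proof}
Start with $u:=X_1$ and $p_1:=U$. If $n=1$, take $E:=f(U)$, computed by
interpolation. Otherwise, suppose that we have a form $u$ in $X_1,\dots,X_j$,
with $j<n$, and polynomials $p_1,\dots,p_j$ of degree at most $D$ that give
the first $j$ coordinates on $Z$. By Lemma~\ref{eliminant},
\[
B:=\Q[Y,Y']\big/\bigl(E_u(Y),\,E_{X_{j+1}}(Y')\bigr)
\]
is the coordinate ring of a grid of $m\le D^2$ points of $\C^2$. The grid
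contains $(u(\xi),\xi_{j+1})$ for every $\xi\in Z$.

The form $w:=Y+kY'$ takes the same value at two given grid points for at most
one $k$. So for some $k\in\{1,\dots,D^4\}$ it separates all grid points. By
Vandermonde's determinant, this means that $1,w,\dots,w^{m-1}$ is a basis of
$B$. Find such a $k$ by rank tests, and solve for $r,s\in\Q[U]$ of degree less
than $m$ with $Y=r(w)$ and $Y'=s(w)$ in $B$. For $u':=u+kX_{j+1}$ and
$\xi\in Z$ we get
\[
u(\xi)=r(u'(\xi)),\qquad \xi_{j+1}=s(u'(\xi)).
\]
Replace $u$ by $u'$, and take for $p_1,\dots,p_{j+1}$ the remainders of
$p_1\circ r,\dots,p_j\circ r,s$ modulo $E_{u'}$. They give the first $j+1$
coordinates on $Z$ and again have degree at most $D$.

After $n-1$ such steps, put $E:=E_u$. The coefficient of $X_1$ in $u$ is
still~$1$.
\end{proof}

To obtain the exact output degree, we allow one {\em factorization gate}. It
returns the monic irreducible factors over $\Q$ of a univariate polynomial, at
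a cost polynomial in the degree. The same operation is assumed in
\cite[proof of Lemma 9]{source} and in \cite{journal}.

\begin{remark}\label{factor}
{\rm A network that serves all inputs needs such a gate for the exact degree,
even when $n=1$. Take $f=X_1^3-b$, where $b=c^3$ and $c\in\Q\setminus\{0\}$.
Then $\delta^*=1$, and properties 1--3 below force $p_1=c$. Without the gate,
the output is given by one of finitely many rational functions of $b$. But no
rational function sends $c^3$ to $c$ for infinitely many $c$.}
\end{remark}

Theorem 10 of \cite{source} is the case $d=\deg f$, $\delta=\delta^*$ of the
following statement.

\begin{theorem}\label{main}
For all positive integers $n,d,L,\delta$ there is an arithmetical network over
$\Q$ of size $(nd\delta L)^{O(1)}$, with one factorization gate, that does the
following. Let $f$ satisfy the standing hypotheses in generic variables, with
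$\deg f\le d$ and $\delta^*\le\delta$. Let $\beta$ be a straight-line program
for $f$ without essential divisions, of nonscalar size at most $L$. On input
$\beta$, the network returns the coefficients of a rational linear form
$u\ne0$ and of polynomials $q,p_1,\dots,p_n\in\Q[U]$ such that:
\begin{enumerate}
\item every connected component of $V$ contains a point
$(p_1(\tau),\dots,p_n(\tau))$ with $\tau\in\R$ and $q(\tau)=0$;
\item $\deg q=\delta^*_{n-1}\le\delta^*$;
\item $\deg p_i<\delta^*_{n-1}$ for $1\le i\le n$.
\end{enumerate}
All these polynomials are non-zero, except when $n=1$ and $V=\{0\}$, where
1--3 force $p_1=0$. Without the factorization gate one still obtains
property 1, with $q\neq0$ and all degrees at most $d^2\delta$.
\end{theorem}

\begin{proof}
Take $u$, $E$ and $p=(p_1,\dots,p_n)$ from Lemma~\ref{glue}. Evaluating $f$ and
its derivatives in $\Q[U]/(E)$, compute
\[
q_0:=\gcd\bigl(E,\ u(p)-U,\ f(p),\ f_1(p),\dots,f_{n-1}(p)\bigr).
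\]
If $\tau$ is a real root of $q_0$, then $p(\tau)\in Z$. Conversely, if
$\xi\in Z$, then $u(\xi)$ is a real root of $q_0$ and $p(u(\xi))=\xi$. So $p$
maps the real roots of $q_0$ onto $Z$. By Remark~\ref{critical}, $q_0$ and $p$
have property 1, and the last assertion is proved.

Now factor $q_0$. Let $q$ be the product of its distinct irreducible factors
that have a real root, selected by Sturm's test. Replace each $p_i$ by its
remainder modulo $q$. Property 1 is preserved.

The roots of $q$ are the Galois conjugates of the real roots of $q_0$. Since
$p$ has rational coefficients, it maps them onto the conjugates of the points
of $Z$. It does so injectively, because $u(p(\tau))=\tau$. Each point of $Z$
is isolated in $W_{n-1}$, by Proposition~\ref{geometry}(a) if $n\ge2$ and
trivially if $n=1$. Hence the real components of $W_{n-1}$ are exactly the
Galois orbits of the points of $Z$. This gives $\deg q=\delta^*_{n-1}$, and
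properties 2 and 3 follow.

Finally, $p_i(u(\xi))=\xi_i$ for all $\xi\in Z$. Thus $p_i\ne0$, by
Proposition~\ref{geometry}(a) if $n\ge2$, and because $Z=V\neq\{0\}$ in the
remaining case. Every step has polynomial cost.
\end{proof}

\end{document}
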